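\documentclass[12pt]{amsart}
\usepackage{a4wide}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newtheorem*{unnumberedquestion}{Question}

\newcommand{\G}{\mathsf{G}}
\newcommand{\Str}{\mathsf{Str}}
\newcommand{\Tac}{\mathsf{Tac}}
\newcommand{\res}{\mathord{\upharpoonright}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\otp}{otp}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\Col}{Col}

\begin{document}

\title{Strategies and tactics in the ideal game}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{{\it } \newline
{\it 2020 MSC.} 03E05, 03E35, 03E55, 91A44.\newline
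{\it Key words and phrases.} Ideal game, precipitous ideal, winning tactic, strategically closed forcing, measurable cardinal.}

\begin{abstract}
In the ideal game of Galvin, Jech, and Magidor, two players choose a decreasing sequence of positive sets. We show, relative to a measurable cardinal, that the second player may be able to keep the intersection positive on some ideal while having a winning tactic on none, and that she may have a tactic keeping the intersection nonempty on some ideal while being able to keep it positive on none. This answers two questions of Scheepers.
\end{abstract}
\maketitle

Any decreasing $\omega$-sequence of sets from a countably complete ultrafilter has nonempty intersection. A small cardinal carries no nonprincipal such ultrafilter, but it may carry an ideal for which the same outcome can be secured by someone who chooses only every second term of the sequence. This is the subject of the \emph{ideal game} of Galvin, Jech, and Magidor \cite{GJM}. Let $J$ be an ideal on an infinite set, and let $J^+$ be the family of subsets not in $J$. Throughout, ideals are proper and contain all finite sets. Two players, ONE and TWO, alternately choose the terms of a sequence
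\[\tag{$*$} O_0\supseteq T_0\supseteq O_1\supseteq T_1\supseteq\cdots\]
of members of $J^+$. TWO wins the game $\G(J)$ if the intersection of ($*$) is nonempty. She wins the game $\G^+(J)$ if the intersection is in $J^+$.

We recall some of what is known about these games.
\begin{enumerate}
\item ONE lacks a winning strategy in $\G(J)$ if and only if $J$ is \emph{precipitous}, meaning that its generic ultrapowers are well-founded \cite{GJM}. The existence of such an ideal is equiconsistent with that of a measurable cardinal \cite{JMMP}.
\item If a measurable cardinal is L\'evy collapsed to become $\omega_2$, then $\omega_2$ carries a normal ideal $I$ whose quotient has a $\sigma$-closed dense subset \cite{GJM}. TWO then wins $\G^+(I)$ by a rule which consults only her opponent's latest move.
\item In general, little memory is needed, but it is a delicate matter whether any is.
\begin{enumerate}
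\item If T{}WO has a winning strategy in $\G^+(J)$, then she has one which consults only the latest move of each player (see \cite{GT}, Theorem 7).
\item In the topological Banach--Mazur game, her opponent's latest move is not always enough \cite{Debs}.
\item A strategically closed Boolean algebra of density $\aleph_1$ has a $\sigma$-closed dense subset \cite{Foreman}, but this can fail for larger algebras \cite{JS}.
\end{enumerate}
\item The two winning conditions are closer than they look. Johnson \cite{Johnson} showed that if $J$ is a $\kappa$-complete ideal on $\kappa<\aleph_\omega$ and TWO has a winning strategy in $\G(J)$, then $J$ is $(\omega,\kappa)$-distributive (see also \cite{HSTW}). For comparisons with the pressing down game, see \cite{KPS} and \cite{KS}.
\end{enumerate}

\begin{definition}
A strategy $\tau$ for TWO is a \textnormal{tactic} if it has the form $T_n=\tau(O_n)$, a \textnormal{Markov strategy} if it has the form $T_n=\tau(O_n,n)$, and a \textnormal{$2$-tactic} if it has the form $T_0=\tau(O_0)$ and $T_{n+1}=\tau(O_n,O_{n+1})$.
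\end{definition}

Scheepers used winning tactics in $\G^+(J)$ to bound the cardinalities of indestructibly Lindel\"of spaces with points $G_\delta$, and asked the following (\cite{Scheepers}, Problems 1 and 2).

\begin{unnumberedquestion}
Let $J$ be a $\sigma$-complete ideal.
\begin{enumerate}
\item[(A)] If TWO has a winning strategy in $\G^+(J)$, must she have a winning tactic in $\G^+(J)$?
\item[(B)] If TWO has a winning strategy in $\G(J)$, must she have one in $\G^+(J)$?
\end{enumerate}
\end{unnumberedquestion}

We show that both answers are consistently negative, with normal ideals on $\omega_2$ as counterexamples. We show further that they remain negative when $J$ may be exchanged for any other ideal on any other set. Write $\Str$ for the statement that TWO has a winning strategy in $\G(J)$ for some ideal $J$, and $\Tac$ for the statement that she has a winning tactic in some $\G(J)$. Define $\Str^+$ and $\Tac^+$ in the same way from $\G^+$. Clearly
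\[\tag{$**$}\Tac^+\Rightarrow\Tac\Rightarrow\Str\qquad\text{and}\qquad\Tac^+\Rightarrow\Str^+\Rightarrow\Str.\]
By Corollaries \ref{corA} and \ref{corB}, if a measurable cardinal is consistent then ZFC proves no other implication between two of these statements. By (1), the measurable cardinal is necessary.

\section{Main results}

We call a poset \emph{strategically closed} if, when two players alternately choose the terms of a decreasing $\omega$-sequence in it, the second has a strategy ensuring a lower bound. Such posets are proper and add no $\omega$-sequences of ordinals. We use the standard facts on lifting elementary embeddings without comment; see \cite{Cummings}.

We begin with two restrictions on the ideals which need to be considered. The first goes back to \cite{GJM}.

\begin{lemma}\label{complete}
If TWO has a winning strategy in $\G(J)$, then $J$ is $(2^{\aleph_0})^+$-complete.
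\end{lemma}

\begin{proof}
If a positive set were a countable union of members of $J$, then ONE would win by deleting these one at a time. So $J$ is $\sigma$-complete. Let $B\subseteq 2^\omega$ have size $2^{\aleph_0}$ and no perfect subset. If the lemma fails, there are $A\in J^+$ and $h:A\to B$ with all fibers in $J$. By $\sigma$-completeness, for each positive $T\subseteq A$ there are incomparable $s_0,s_1\in 2^{<\omega}$ such that both sets $\{x\in T: s_i\subseteq h(x)\}$ are positive. Letting ONE open with $A$ and choose between two such sets at each later move, we obtain a binary tree of plays following TWO's strategy. Each branch has nonempty intersection, so $B$ contains a perfect set, a contradiction.
\end{proof}

The second rests on the following theorem of inner model theory (see \cite{Kunen} and \cite{Mitchell}).

\begin{theorem}\label{core}
Let $U$ be a normal measure on $\kappa$ in $L[U]$, and let $i$ be a nontrivial elementary embedding of $L[U]$ into a transitive class, definable in a set-generic extension of $L[U]$. Then $i$ is an iterated ultrapower embedding by $U$. In particular, its critical point is $\kappa$, and every ordinal has the form $i(f)(s)$ for some $n<\omega$, some $f\in L[U]$ with domain $[\kappa]^n$, and some $s\in[i(\kappa)]^n$.
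\end{theorem}

\begin{lemma}\label{small}
Let $J$ be a precipitous ideal in a set-generic extension of $L[U]$. Then every generic ultrapower embedding by $J$ has critical point $\kappa$, and $J^+$ contains a set of size at most $\kappa$.
\end{lemma}

\begin{proof}
We may assume that $J$ is an ideal on a cardinal $\theta$. Let $i$ be a generic ultrapower embedding. The ordinal $[\mathrm{id}]$ is not in the range of $i$, so Theorem \ref{core} applies to $i\res L[U]$. If $[\mathrm{id}]=i(f)(s)$, then $\theta\cap\ran f$ belongs to the generic ultrafilter.
\end{proof}

Our first forcing is a product in which a condition may mention $\aleph_1$ coordinates, but may be strengthened on only countably many of them. Supports of this kind are familiar; compare the pseudo-products of \cite{FSS}. A \emph{tail} is a set of the form $\omega\setminus k$ with $0<k<\omega$.

\begin{definition}
For a set $X$, let $P(X)$ consist of the functions $p$ such that $\dom p\in[X]^{\leq\aleph_1}$ and each $p(x)$ is either a tail or a one-element subset of $\omega$. Let $q\leq p$ if and only if
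\begin{itemize}
\item $\dom q\supseteq\dom p$,
\item $q(x)\subseteq p(x)$ for all $x\in\dom p$, and
\item $q(x)=p(x)$ for all but countably many $x\in\dom p$.
\end{itemize}
For $q\leq p$, let $q^p\leq q$ be obtained from $q$ by replacing $q(x)$ with $\{\min q(x)\}$ at each $x\in\dom p$ for which $q(x)\neq p(x)$.
\end{definition}

A generic filter determines a function $F:X\to\omega$, with $F(x)\in p(x)$ whenever $p$ is in the filter and $x\in\dom p$. Note that $P(X\cup X')\cong P(X)\times P(X')$ for disjoint $X$ and $X'$.

\begin{lemma}\label{basic}
Let $X$ be a set and let $\kappa$ be inaccessible.
\begin{enumerate}
\item $P(X)$ is separative and $\kappa$-Knaster.
\item Compatible conditions $p$ and $q$ have a greatest lower bound $p\wedge q$, with domain $\dom p\cup\dom q$, given by coordinatewise intersection.
\item If $\langle p_n:n<\omega\rangle$ is decreasing and $p_{n+2}\leq p_{n+1}^{\,p_n}$ for all $n$, then it has a lower bound. Hence $P(X)$ is strategically closed.
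\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $q\not\leq p$. If some $x\in\dom p$ satisfies $x\notin\dom q$ or $q(x)\not\subseteq p(x)$, then we may extend $q$ by assigning to $x$ a singleton disjoint from $p(x)$. Otherwise $q(x)\subsetneq p(x)$ for uncountably many $x$, and $q$ is already incompatible with $p$. The Knaster property follows from the $\Delta$-system lemma, and (2) is immediate.

In (3), a coordinate whose value changes between $p_n$ and $p_{n+1}$ carries a singleton from $p_{n+2}$ onwards. So the value at each coordinate is eventually constant. The eventual values form a condition which differs from each $p_n$ on only countably many points of $\dom p_n$.
\end{proof}

For the rest of the section, $U$ is a normal measure on $\kappa$ and $j:V\to M$ is its ultrapower embedding. For a set of ordinals $Z$, let $\Col(Z)$ be the poset of countable partial functions $c$ on $Z\times\omega_1$ with $c(\gamma,i)<\gamma$. Given a set $X$, let
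\[\mathbb P_X=\Col(\kappa)\times P(X)\qquad\text{and}\qquad\mathbb Q_X=\Col(j(\kappa)\setminus\kappa)\times P(j(X)\setminus j[X]).\]
The poset $\mathbb P_X$ is strategically closed and $\kappa$-c.c., so it forces CH and $\kappa=\omega_2$. As $M$ is closed under $\kappa$-sequences, $j(\mathbb P_X)$ is isomorphic in $V$ to $\mathbb P_X\times\mathbb Q_X$, with $j\res\mathbb P_X$ corresponding to the inclusion of the first factor. Hence whenever $G\times H$ is generic for this product, $j$ lifts to $j:V[G]\to M[G\times H]$.

Work in $V[G]$. For $q\in\mathbb Q_X$ and $A\subseteq\kappa$, write $q\rhd A$ if $q$ forces that $\kappa\in j(A)$. As usual,
\[I=\{A\subseteq\kappa:\text{ there is no }q\in\mathbb Q_X\text{ with }q\rhd A\}\]
is a normal ideal. Each $q\in\mathbb Q_X$, viewed as an element of $j(\mathbb P_X)$, equals $j(f)(\kappa)$ for some $f:\kappa\to\mathbb P_X$ in $V$. Let $A_q=\{\alpha<\kappa:f(\alpha)\in G\}$. Then $\kappa\in j(A_q)$ if and only if $q\in H$. By separativity,
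\[\tag{$\dagger$} q'\rhd A_q\ \text{ if and only if }\ q'\leq q.\]

\begin{proposition}\label{twotactic}
In $V[G]$, TWO has a winning $2$-tactic in $\G^+(I)$.
\end{proposition}

\begin{proof}
For each $O\in I^+$ fix $q_O\rhd O$. Given ONE's move $O_n$, write $q_{O_n}=(c_n,p_n)$. TWO replies with $O_n\cap A_{r_n}$, where $r_0=(c_0,p_0)$ and $r_{n+1}=(c_{n+1},p_{n+1}^{\,p_n})$. This is legal, since $r_n\rhd O_n\cap A_{r_n}$. By ($\dagger$), we have $q_{O_{n+1}}\leq r_n$. The sequence $\langle q_{O_n}:n<\omega\rangle$ lies in $V$, so it has a lower bound $q$ by Lemma \ref{basic}. Then $q\rhd\bigcap_nO_n$.
\end{proof}

When $X$ is empty, $V[G]$ is the model of \cite{GJM}. This model already answers (B).

\begin{proposition}\label{levy}
If $X=\varnothing$, then in $V[G]$ there is a normal ideal $J$ on $\omega_2$ such that TWO has a winning tactic in $\G(J)$ and ONE has a winning strategy in $\G^+(J)$.
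\end{proposition}

\begin{proof}
Write $\mathbb Q$ for $\Col(j(\kappa)\setminus\kappa)$, and let $\nu=(2^\kappa)^V$. In $V$ we have $\nu<j(\kappa)<\nu^+$, so we may fix $e:j(\kappa)\to j(\kappa)\setminus\nu$ such that $e\res\nu$ is onto. The \emph{trail} of $q\in\mathbb Q$ is the sequence defined by $\gamma_0=\nu$ and $\gamma_{n+1}=e(q(\gamma_n,0))$, continued for as long as $(\gamma_n,0)\in\dom q$. Let $Y$ be the set of conditions whose trail is finite.

\begin{claim}\label{trail}
If $q\in Y$ and $\mathcal A\in M[G]$ is a maximal antichain of $\mathbb Q$, then $q$ has an extension in $Y$ which has a longer trail and lies below a member of $\mathcal A$.
\end{claim}

\begin{proof}
Let $\gamma_n$ be the last term of the trail of $q$. In $M[G]$, the cardinal $j(\kappa)$ is regular and $\mathbb Q$ is $j(\kappa)$-c.c. So there is $\gamma\in(\gamma_n,j(\kappa))$ such that $(\gamma,0)$ is not in the domain of any member of $\mathcal A\cup\{q\}$. Choose $\eta<\nu$ with $e(\eta)=\gamma$, and extend $q$ by sending $(\gamma_n,0)$ to $\eta$. The union of the result with any compatible member of $\mathcal A$ has trail $\langle\gamma_0,\dots,\gamma_n,\gamma\rangle$.
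\end{proof}

Let $J$ be the family of $A\subseteq\kappa$ for which no $q\in Y$ satisfies $q\rhd A$. It contains $I$, omits $\kappa$, and is closed under subsets. Suppose that $q\in Y$, that $q\rhd A$, and that $\varphi$ is regressive on $A$. There is a maximal antichain in $M[G]$ each of whose members either forces $\kappa\notin j(A)$ or decides $j(\varphi)(\kappa)$. By Claim \ref{trail}, some fiber of $\varphi$ lies outside $J$. It follows that $J$ is a normal ideal.

For $O\in J^+$, fix $q_O\in Y$ with $q_O\rhd O$, and let $\tau(O)=O\cap A_{q_O}$. In a play following $\tau$, the conditions $q_{O_n}$ decrease, by ($\dagger$). Their union witnesses that $\bigcap_nO_n\in I^+$. In particular, this intersection is nonempty.

In $\G^+(J)$, let ONE open with $\kappa$ and answer $T_n$ with $T_n\cap A_{q_n}$, where $q_n\in Y$ has a trail of length greater than $n$ and $q_n\rhd T_n$. Any $q$ with $q\rhd\bigcap_nT_n$ extends every $q_n$, and therefore has an infinite trail. So $\bigcap_nT_n\in J$.
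\end{proof}

When $X$ is large, on the other hand, all winning tactics on $\omega_2$ disappear. The proof copies one condition along the order-isomorphisms of a $\Delta$-system and lets genericity place many copies in the filter, in the manner of the Cohen forcing argument of \cite{BHS}. The supports of $P(X)$ allow us to do this for $\aleph_1$ copies at once.

\begin{proposition}\label{notactic}
Let $\lambda=(2^\kappa)^+$ and $X=\lambda\times\kappa$. Then in $V[G]$ there is no ideal $J$ on $\omega_2$ for which TWO has a winning Markov strategy in $\G(J)$.
\end{proposition}

\begin{proof}
Write $P=P(X)$ and $G=G_0\times G_1$, and let $F:\lambda\times\kappa\to\omega$ be the function added by $G_1$. Suppose that $\tau$ is a winning Markov strategy in $\G(J)$. By Lemma \ref{complete}, $J$ is $\aleph_2$-complete.

A \emph{section} is a partial function from $\kappa$ to $P$ which belongs to $V[G_0]$. For a section $f$, let
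\[[f]=\{\alpha\in\dom f: f(\alpha)\in G_1\}.\]

\begin{claim}\label{dense}
For each $B\in J^+$ there is a section $f$ with $[f]\subseteq B$ and $[f]\in J^+$.
\end{claim}

\begin{proof}
Let $\dot B\in V[G_0]$ be a $P$-name for $B$. Working in $V[G_0]$, choose for each $\alpha$ an antichain which is maximal among the conditions forcing $\alpha\in\dot B$. As $\mathbb P_X$ is $\kappa$-c.c., $P$ is $\aleph_2$-c.c.\ in $V[G_0]$. Enumerating the antichains, we obtain sections $f_i$ with $B=\bigcup_{i<\omega_1}[f_i]$. One of the sets $[f_i]$ is positive.
\end{proof}

For $\xi<\lambda$, call a section $f$ \emph{$\xi$-open} if for each $\alpha\in\dom f$ the value $f(\alpha)(\xi,\alpha)$ is a tail or is undefined. Call $B\subseteq\kappa$ \emph{$\xi$-alive} if it contains a positive set $[f]$ for some $\xi$-open $f$. The section with constant value $\varnothing$ shows that $\kappa$ is $\xi$-alive. Let
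\[D_{\xi,n}=\{\alpha<\kappa:F(\xi,\alpha)>n\}.\]

\begin{claim}\label{stuck}
For each $\xi<\lambda$ there are $n<\omega$ and a $\xi$-open section $f$, with $[f]\in J^+$, such that $\tau(O,n)$ is not $\xi$-alive for any positive $O\subseteq[f]\cap D_{\xi,n}$.
\end{claim}

\begin{proof}
Otherwise, for every $n$, each $\xi$-alive set has a positive subset $O\subseteq D_{\xi,n}$ for which $\tau(O,n)$ is again $\xi$-alive. Then ONE can play against $\tau$ so that $O_n\subseteq D_{\xi,n}$ for all $n$. But $\bigcap_nD_{\xi,n}=\varnothing$.
\end{proof}

Return to $V$, and fix a condition forcing that $\dot\tau$ is a winning Markov strategy in $\G(\dot J)$. For each $\xi<\lambda$ choose an extension $(c_\xi,r_\xi)$ of it, a number $n_\xi$, and a $\Col(\kappa)$-name $\dot f_\xi$ for a section, such that $(c_\xi,r_\xi)$ forces $n_\xi$ and $\dot f_\xi$ to witness Claim \ref{stuck} for $\xi$. The value of $\dot f_\xi$ is computed from $G_0$ and the set
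\[R_\xi=\{(c,\alpha,p)\in\Col(\kappa)\times\kappa\times P: c\Vdash\dot f_\xi(\alpha)=p\},\]
which has size at most $\kappa$. Choose $a_\xi\in[\lambda]^\kappa$ containing $\xi$ such that $r_\xi$ and all the third coordinates of members of $R_\xi$ belong to $P(a_\xi\times\kappa)$.

By the $\Delta$-system lemma, and since $|H(\kappa^+)|<\lambda$, there is $Z\in[\lambda]^\lambda$ such that:
\begin{enumerate}
\item the sets $a_\xi$, for $\xi\in Z$, have the same order-type and form a $\Delta$-system with root $a$;
\item $c_\xi=c$ and $n_\xi=n$ for all $\xi\in Z$;
\item for $\zeta,\xi\in Z$, the order-isomorphism $a_\zeta\to a_\xi$ fixes $a$ pointwise and sends $\zeta$ to $\xi$, and the induced isomorphism $P(a_\zeta\times\kappa)\to P(a_\xi\times\kappa)$ carries $r_\zeta$ to $r_\xi$ and $R_\zeta$ to $R_\xi$.
\end{enumerate}
By (3), $Z\cap a=\varnothing$. Fix $\zeta\in Z$ and write $\pi_\xi$ for the induced isomorphism in (3). Let $\mu=\omega_2^V$, and fix pairwise disjoint sets $Z_i\subseteq Z$ of size $\aleph_1$, for $i<\mu$.

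Now let $G$ be generic with $(c,r_\zeta)\in G$. For $\xi\in Z$, the value $f_\xi$ of $\dot f_\xi$ is $\pi_\xi\circ f_\zeta$. Since $J$ contains every set of size $\aleph_1$, the set
\[A=\{\alpha\in[f_\zeta]:(\zeta,\alpha)\notin\dom r_\zeta\}\]
is positive. For $\alpha\in A$, the condition $f_\zeta(\alpha)\wedge r_\zeta$ lies in $G_1$, and its value at $(\zeta,\alpha)$ is a tail or is undefined. Extend it, at that coordinate only, to a condition $p_\alpha$ such that $p_\alpha(\zeta,\alpha)$ is a tail with minimum greater than $n$. Note that $p_\alpha\res(a\times\kappa)\in G_1$. For $i<\mu$, let
\[s_{\alpha,i}=\bigcup_{\xi\in Z_i}\pi_\xi(p_\alpha).\]
This is a condition extending each $\pi_\xi(p_\alpha)$ for $\xi\in Z_i$, because these $\aleph_1$ conditions agree on $a\times\kappa$ and have disjoint domains elsewhere.

For each $\alpha\in A$, the set $\{s_{\alpha,i}:i<\mu\}$ lies in $V$ and is predense below $p_\alpha\res(a\times\kappa)$. Indeed, given $t\leq p_\alpha\res(a\times\kappa)$, there is $i<\mu$ such that $\dom t$ misses $(a_\xi\setminus a)\times\kappa$ for all $\xi\in Z_i$, and $t$ is then compatible with $s_{\alpha,i}$. Hence $s_{\alpha,i}\in G_1$ for some $i$. As $\mu$ has size $\aleph_1$ in $V[G]$, there is a single $i$ for which
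\[O=\{\alpha\in A:s_{\alpha,i}\in G_1\}\]
is positive.

Let $\xi\in Z_i$. For $\alpha\in O$, the condition $s_{\alpha,i}$ extends both $r_\xi$ and $f_\xi(\alpha)$, and it ensures that $F(\xi,\alpha)>n$. So $(c_\xi,r_\xi)\in G$ and $O\subseteq[f_\xi]\cap D_{\xi,n}$. Therefore
\[\tag{$\ddagger$}\tau(O,n)\text{ is not $\xi$-alive for any }\xi\in Z_i.\]

By Claim \ref{dense}, however, $\tau(O,n)$ contains a positive set $[f]$. Let $\alpha\in[f]$. Then $f(\alpha)$ is compatible with $s_{\alpha,i}$, which has a tail at $(\xi,\alpha)$ for each of the uncountably many $\xi\in Z_i$. A common extension changes only countably many of these tails, so $f(\alpha)(\xi,\alpha)$ is a tail or is undefined for some $\xi\in Z_i$. Thus $[f]=\bigcup_{\xi\in Z_i}[f^\xi]$, where $f^\xi$ is the largest $\xi$-open restriction of $f$. One of the sets $[f^\xi]$ is positive, contradicting ($\ddagger$).
\end{proof}

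Propositions \ref{twotactic} and \ref{notactic} answer (A). Over the right ground model they give more.

\begin{corollary}\label{corA}
If a measurable cardinal is consistent, then it is consistent with CH that TWO has a winning $2$-tactic in $\G^+(I)$ for a normal ideal $I$ on $\omega_2$, while she has no winning Markov strategy in $\G(J)$ for any ideal $J$ on any set. In particular, $\Str^+$ does not imply $\Tac$.
\end{corollary}

\begin{proof}
Force as in Proposition \ref{notactic} over $L[U]$, and suppose that TWO has a winning Markov strategy in some $\G(J)$. Then $J$ is precipitous. By Lemmas \ref{complete} and \ref{small}, $J$ has a positive set of size exactly $\aleph_2$. Restricting the ideal and the strategy to this set, we contradict Proposition \ref{notactic}.
\end{proof}

It remains to strengthen Proposition \ref{levy} in the same way. We will arrange that every generic embedding with critical point $\kappa$ yields a transversal for a certain family of $\kappa^+$ countable sets. This family will have no transversal in any proper extension, although all its smaller subfamilies have transversals.

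Assume GCH and that $\square_\alpha$ holds for every Mahlo $\alpha<\kappa$, as is the case in $L[U]$ (see \cite{SZ}). For each such $\alpha$, fix a $\square_\alpha$-sequence $\langle C^\alpha_\delta\rangle_\delta$ and, for each $\delta<\alpha^+$ of cofinality $\omega$, an increasing cofinal map $\ell^\alpha_\delta:\omega\to\delta$. Applying $j$ to these choices and evaluating at $\kappa$, we get objects $C^\kappa_\delta$ and $\ell^\kappa_\delta$ of the same kind, since $(\kappa^+)^M=\kappa^+$. Fix $\eta<\kappa$ such that, letting
\[E^\alpha=\{\delta<\alpha^+:\cf\delta=\omega\text{ and }\otp C^\alpha_\delta=\eta\}\]
for Mahlo $\alpha\leq\kappa$, the set $E^\kappa$ is stationary in $V$. By coherence, each limit ordinal below $\alpha^+$ has a club subset disjoint from $E^\alpha$. We omit the superscript $\alpha$ when it is clear.

\begin{definition}
Two pairs $(\gamma,m),(\delta,n)\in\alpha^+\times\omega$ \textnormal{clash} if $\gamma$ and $\delta$ are distinct members of $E$ and $\ell_\gamma(m)=\ell_\delta(n)$. A partial function from $\alpha^+$ to $\omega$ is \textnormal{clash-free} if no two of its elements clash.
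\end{definition}

The next lemma records two standard facts about ladder systems.

\begin{lemma}\label{clash}
The following hold in any proper forcing extension of $V$, with $\alpha^+$ and $\kappa^+$ computed in $V$.
\begin{enumerate}
\item If $\delta<\delta'<\alpha^+$ and $\delta\notin E^\alpha$, then every clash-free $h:\delta\to\omega$ extends to a clash-free $h':\delta'\to\omega$.
\item For $\alpha=\kappa$, there is no clash-free $h:\kappa^+\to\omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), it suffices to find in $V$, for all $\delta<\delta'<\alpha^+$, a clash-free $k:(\delta,\delta']\to\omega$ such that $\ell_\gamma(k(\gamma))>\delta$ whenever $\gamma\in E\cap(\delta,\delta']$. We argue by induction on $\delta'$, the successor step being trivial. If $\delta'$ is a limit outside $E$, choose a continuous increasing sequence $\langle\delta_i\rangle_i$ cofinal in $\delta'$, with $\delta_0=\delta$ and all later terms outside $E$. Combine the functions given for the intervals $(\delta_i,\delta_{i+1}]$, and assign the remaining values arbitrarily. If $\delta'\in E$, do the same with $\delta_1,\delta_2,\dots$ enumerating the members of $\ran\ell_{\delta'}$ above $\delta$, and choose $k(\delta')$ so that $\ell_{\delta'}(k(\delta'))=\delta_1$.

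For (2), let $\mathcal N$ be the set, in $V$, of countable $x\subseteq\kappa^+$ with $\sup x\in E$ and $\ran\ell_{\sup x}\subseteq x$. It is stationary: given a finitary function on $\kappa^+$, take $\delta\in E$ closed under it and form the closure of $\ran\ell_\delta$. By properness, $\mathcal N$ remains stationary. Given $h$, the choice function $x\mapsto\ell_{\sup x}(h(\sup x))$ is constant on a stationary subset of $\mathcal N$. Two members of that subset with different suprema exhibit a clash in $h$.
\end{proof}

\begin{definition}
Let $\alpha\leq\kappa$ be Mahlo. Apart from a greatest element, the poset $\mathbb S_\alpha$ consists of the tuples $p=(\beta_p,u_p,g_p,c_p)$ such that:
\begin{itemize}
\item $\beta_p<\alpha$ and $0\in u_p\in[\alpha^+]^{<\alpha}$;
\item $g_p:u_p\times(\beta_p+1)\to\omega$;
\item for $\gamma<\delta$ in $u_p$, the set $c_p(\gamma,\delta)$ is a closed, possibly empty, subset of $\beta_p+1$, and for each $\beta\in c_p(\gamma,\delta)$ the pairs $(\gamma,g_p(\gamma,\beta))$ and $(\delta,g_p(\delta,\beta))$ do not clash.
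\end{itemize}
Let $q\leq p$ if and only if $g_q\supseteq g_p$ and $c_q(\gamma,\delta)\cap(\beta_p+1)=c_p(\gamma,\delta)$ for all $\gamma<\delta$ in $u_p$. We call $\beta_p$ the \textnormal{height} of $p$ and $u_p$ its \textnormal{support}. For $\delta>0$, let $\mathbb S_\alpha\res\delta$ consist of the conditions supported in $\delta$, and let $p\res\delta$ be the restriction of $p$ to $u_p\cap\delta$.
\end{definition}

\begin{lemma}\label{Sbasic}
Suppose that $\alpha^{<\alpha}=\alpha$.
\begin{enumerate}
\item $\mathbb S_\alpha$ is $\alpha^+$-c.c., and decreasing sequences of length less than $\alpha$ have lower bounds.
\item If $q$ forces $p$ into the generic filter, then $q\leq p$.
\item If $q\in\mathbb S_\alpha\res\delta$ and $q\leq p\res\delta$, then $p$ and $q$ have a common extension $r$ of height $\beta_q$ and support $u_p\cup u_q$, in which $g_r(\gamma,\beta)$ may be prescribed freely for $\gamma\in u_p\setminus\delta$ and $\beta_p<\beta\leq\beta_q$. Hence $\mathbb S_\alpha\res\delta$ is a complete suborder of $\mathbb S_\alpha$.
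\end{enumerate}
\end{lemma}

\begin{proof}
We may enlarge the height and support of a condition, filling in $g$ arbitrarily, provided that the old closed sets are left unchanged and the new ones are empty. This gives (2). It also gives (3) and, with the $\Delta$-system lemma, the chain condition: in each case, assign the empty set to the pairs belonging to neither support.

If the heights in a decreasing sequence are eventually constant, then its union is a lower bound. Otherwise let $\beta$ be the supremum of the heights and $u$ the union of the supports. Extend the union by letting $g(\cdot,\beta)$ be a clash-free function on $u$, which exists by Lemma \ref{clash}, and by adding $\beta$ to each closed set.
\end{proof}

So $\mathbb S_\alpha$ adds functions $g_\gamma:\alpha\to\omega$ and clubs $K_{\gamma,\delta}\subseteq\alpha$, for $\gamma<\delta<\alpha^+$, such that $(\gamma,g_\gamma(\beta))$ and $(\delta,g_\delta(\beta))$ do not clash for any $\beta\in K_{\gamma,\delta}$.

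\begin{proposition}\label{nopositive}
Let $G*S$ be generic for the Easton-support iteration which forces with $\mathbb S_\alpha$ at each Mahlo $\alpha\leq\kappa$, where $S$ is the generic at stage $\kappa$. Then in $V[G*S]$:
\begin{enumerate}
\item no proper forcing adds a definable elementary embedding of the universe into a transitive class with critical point $\kappa$;
\item there is a normal ideal $J$ on $\kappa$ such that TWO has a winning tactic in $\G(J)$.
\end{enumerate}
\end{proposition}

\begin{proof}
If $i$ were an embedding as in (1), then $\kappa$ would belong to each $i(K_{\gamma,\delta})$. So the function $\gamma\mapsto i(g_\gamma)(\kappa)$ would be clash-free on $\kappa^+$. The iteration is $\sigma$-closed, so this function would lie in a proper extension of $V$, contrary to Lemma \ref{clash}.

For (2), write $\mathbb S$ for $\mathbb S_\kappa$. The model $M[G]$ is closed under $\kappa$-sequences in $V[G]$, so stage $\kappa$ of the image iteration is $\mathbb S$. By the chain condition, $M[G*S]$ is closed under $\kappa$-sequences in $V[G*S]$. Thus, in $V[G*S]$, the remainder of the image iteration below $j(\kappa)$ is $\kappa^+$-closed, and only $\kappa^+$ of its maximal antichains lie in $M[G*S]$. We may therefore build a generic $H$ for it in $V[G*S]$ and lift $j$ to
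\[j:V[G]\to N=M[G*S*H].\]
The model $N$ is closed under $\kappa$-sequences in $V[G*S]$, and each of its elements has the form $j(f)(\kappa)$ with $f\in V[G]$. Moreover, $j[\kappa^+]$ is cofinal in $j(\kappa^+)$, so each maximal antichain of $j(\mathbb S)$ in $N$ is contained in some $j(\mathbb S\res\delta)$ with $\delta<\kappa^+$.

As in \cite{Magidor}, we use master conditions for initial segments of $\mathbb S$. Let $0<\delta<\kappa^+$ and let $h:\delta\to\omega$ be clash-free. Define $m=m(h)$, of height $\kappa$ and support $j[\delta]$, by
\[g_m(j(\gamma),\beta)=g_\gamma(\beta)\ \text{ for }\beta<\kappa,\qquad g_m(j(\gamma),\kappa)=h(\gamma),\qquad c_m(j(\gamma),j(\gamma'))=K_{\gamma,\gamma'}\cup\{\kappa\}.\]
Then $m(h)\in j(\mathbb S\res\delta)$, and $m(h)\leq j(r)$ for every $r$ in $S\res\delta=S\cap(\mathbb S\res\delta)$.

Call $\delta$ a \emph{level} if $0<\delta<\kappa^+$ and $\delta\notin E$. For a level $\delta$, let $Y_\delta$ be the set of $q\in j(\mathbb S\res\delta)$ which have height greater than $\kappa$ and extend $m(h)$ for some clash-free $h:\delta\to\omega$. This is a nonempty open subset of $j(\mathbb S\res\delta)$.

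\begin{claim}\label{up}
Let $\delta<\delta'$ be levels, let $q\in Y_\delta$, and let $k<\omega$. Then $q$ has an extension $q'\in Y_{\delta'}$ with $g_{q'}(j(\delta),\kappa+1)=k$.
\end{claim}

\begin{proof}
Let $q\leq m(h)$, and extend $h$ to a clash-free $h':\delta'\to\omega$. Then $m(h')\res j(\delta)=m(h)$. Apply Lemma \ref{Sbasic}(3) in $N$ to $m(h')$ and $q$.
\end{proof}

By the chain condition, each subset of $\kappa$ in $V[G*S]$ lies in $V[G][S\res\delta]$ for some level $\delta$. For $q\in Y_\delta$, write $q\rhd_\delta A$ if $A\subseteq\kappa$ has an $\mathbb S\res\delta$-name $\dot A\in V[G]$ such that $q$ forces $\kappa\in j(\dot A)$ over $N$. Since $q\leq j(r)$ for all $r\in S\res\delta$, the choice of name is immaterial, and the relation passes to supersets of $A$ in $V[G][S\res\delta]$. It also passes to extensions of $q$ in $Y_{\delta'}$, for levels $\delta'\geq\delta$. Let
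\[J=\{A\subseteq\kappa:\text{ there are no level $\delta$ and $q\in Y_\delta$ with }q\rhd_\delta A\}.\]
This family contains the bounded sets and omits $\kappa$. By Claim \ref{up}, it is closed under subsets. Suppose that $q\rhd_\delta A$ and that $\varphi$ is regressive on $A$. Extend $q$ into $Y_{\delta'}$, for a level $\delta'\geq\delta$ at which $\varphi$ has a name $\dot\varphi$, and then extend it within $Y_{\delta'}$ to decide $j(\dot\varphi)(\kappa)$. The result shows that a fiber of $\varphi$ lies outside $J$. So $J$ is a normal ideal.

For each $O\in J^+$, fix a level $\delta_O$ and $q_O\in Y_{\delta_O}$ with $q_O\rhd_{\delta_O}O$. Fix also $f_O:\kappa\to\mathbb S\res\delta_O$ in $V[G]$ with $j(f_O)(\kappa)=q_O$. Let
\[\tau(O)=\{\alpha\in O:f_O(\alpha)\in S\}.\]
Then $q_O\rhd_{\delta_O}\tau(O)$, so $\tau$ is a tactic. Furthermore, if $\delta\geq\delta_O$ and $q\rhd_\delta\tau(O)$, then $q$ forces $q_O$ into the generic filter, and hence $q\leq q_O$.

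Consider a play following $\tau$, and write $\delta_n$ and $q_n$ for $\delta_{O_n}$ and $q_{O_n}$. Suppose that $\delta_{n+1}<\delta_n$ for some $n$. By Claim \ref{up}, $q_{n+1}$ has an extension $q\in Y_{\delta_n}$ which disagrees with $q_n$ at $(j(\delta_{n+1}),\kappa+1)$. But $O_{n+1}\subseteq\tau(O_n)$, so $q\rhd_{\delta_n}\tau(O_n)$ and $q\leq q_n$, which is absurd. Hence $\delta_n\leq\delta_{n+1}$, and consequently $q_{n+1}\leq q_n$, for every $n$.

Let $\delta=\sup_n\delta_n$, which need not be a level. The sequence $\langle q_n:n<\omega\rangle$ lies in $N$, so it has a lower bound $q\in j(\mathbb S\res\delta)$. We have $q\leq j(r)$ for every $r\in S\res\delta$, since the order of $\mathbb S$ is checked two coordinates at a time and any two members of $u_r$ lie below some $\delta_n$. Choose an $\mathbb S\res\delta_n$-name $\dot O_n$ for each $O_n$. The sequence of these names lies in $V[G]$. If $\bigcap_nO_n$ were empty, some $r\in S\res\delta$ would force this, and $q$ would force $\bigcap_nj(\dot O_n)=\varnothing$. But $q$ forces $\kappa$ into every $j(\dot O_n)$. So TWO wins the play.
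\end{proof}

\begin{corollary}\label{corB}
If a measurable cardinal is consistent, then it is consistent that TWO has a winning tactic in $\G(J)$ for a normal ideal $J$, while she has no winning strategy in $\G^+(J')$ for any ideal $J'$ on any set. That is, $\Tac$ does not imply $\Str^+$.
\end{corollary}

\begin{proof}
Force as in Proposition \ref{nopositive} over $L[U]$. If TWO had a winning strategy in $\G^+(J')$, then $J'$ would be precipitous, and its positive sets would form a strategically closed, hence proper, poset. By Lemma \ref{small}, the generic ultrapower embedding would have critical point $\kappa$. This contradicts Proposition \ref{nopositive}(1).
\end{proof}

\section{Main questions}

In the model of Corollary \ref{corA} we have $2^{\aleph_1}>\aleph_3$. Cardinal arithmetic may well be relevant here. At an inaccessible $\kappa$, Foreman, Magidor, and Zeman \cite{FMZ} convert winning strategies in certain longer games into ideals with closed dense subsets, under hypotheses which include $2^\kappa=\kappa^+$.

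\begin{question}
Does $\Str^+$ imply $\Tac^+$ under GCH?
\end{question}

Our results determine the implications between any two of the statements in ($**$). They leave open the following.

\begin{question}
Do $\Tac$ and $\Str^+$ together imply $\Tac^+$?
\end{question}

The ideal of Proposition \ref{levy} lives on $\omega_2$, but that of Corollary \ref{corB} lives on an inaccessible cardinal.

\begin{question}
Can $\Str^+$ fail while TWO has a winning strategy in $\G(J)$ for some ideal $J$ on $\omega_2$?
\end{question}

Finally, the proof of Proposition \ref{levy} makes essential use of antichains of size greater than $\kappa$.

\begin{question}
Let $J$ be a normal $\kappa^+$-saturated ideal on $\kappa$. If TWO has a winning strategy in $\G(J)$, must she have one in $\G^+(J)$?
\end{question}

\end{document}
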